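\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Imaginary distance across wormholes]{On the sharp imaginary distance bound for Euclidean anti-de Sitter wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Euclidean anti-de Sitter wormholes supported by massless scalar fields with imaginary values. We show that, if the boundaries have non-negative Yamabe invariant, no wormhole needs smaller imaginary couplings than the Giddings--Strominger solution with Ricci-flat slices, and that this solution is the only extremal one. The dimension $D\geq 3$, the topology, the number of boundaries and the number of fields are arbitrary, and no symmetry is assumed. This is a sharp connectedness theorem of Witten--Yau type. It shows that the threshold in the imaginary distance bound of Maldacena, Maloney and McPeak cannot be lowered by less symmetric real metrics. We also obtain the sharp existence criterion for two-boundary axion--dilaton wormholes.
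\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence, field theories on disjoint manifolds have a partition function which factorizes. A connected Euclidean solution of the bulk equations with several boundaries, that is, a wormhole, seems to contradict this. Witten and Yau \cite{WY} removed the difficulty for pure gravity. They proved that a conformally compact $(n+1)$-manifold with $\Ric\geq -ng$ has connected boundary if a boundary component has positive Yamabe invariant. Cai and Galloway \cite{CG} treated the case of zero Yamabe invariant.

The oldest way of producing wormholes violates this curvature hypothesis. Giddings and Strominger \cite{GS} supported the throat with an axion, which in Euclidean signature is a massless scalar taking imaginary values. Consider $q$ massless scalars $\Phi=(\Phi^1,\dots,\Phi^q)$ in dimension $D=n+1$, with Lagrangian $-R-n(n-1)+\frac12\sum_a(\nabla\Phi^a)^2$. The field equations are
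\begin{equation}\label{einstein}
\Ric=-ng+\frac12\sum_a d\Phi^a\otimes d\Phi^a,\qquad \Delta\Phi^a=0 .
\end{equation}
The limit of $\Phi$ at a boundary gives the couplings of the field theory living there. For every closed Ricci-flat $n$-manifold $(\Sigma,h)$ there is a solution with one field on $\RR\times\Sigma$:
\begin{equation}\label{model}
g=dt^2+\cosh^{2/n}(nt)\,h,\qquad \Phi=i\sqrt{\frac{2(n-1)}{n}}\,\arcsin(\tanh nt).
\end{equation}
Its two boundary couplings are separated by the imaginary distance
\[
L_n=\pi\sqrt{\frac{2(n-1)}{n}} .
\]
Spherically symmetric wormholes need a larger distance, which tends to $L_n$ as the throat grows \cite{GuS,AOP,MMM}.

Such distances have been used in two ways. Arkani-Hamed, Orgera and Polchinski \cite{AOP} showed that a spherically symmetric wormhole exists when the moduli space contains a long enough timelike geodesic. This is the usual test for wormholes in a string compactification; see for example \cite{HTV}. More recently, Maldacena, Maloney and McPeak \cite{MMM} proposed an \emph{imaginary distance bound}: a theory of quantum gravity in anti-de Sitter space should break down no later than the point where its couplings are a distance $L_n/2$ from real values. For related discussions see \cite{HKMW,KR}.

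In these works the threshold is computed from solutions which depend on a single radial coordinate. One is therefore led to the following

\begin{question}\label{question}
Can a wormhole with less symmetry, another topology, or more than two boundaries exist when all its boundaries have non-negative Yamabe invariant and all its couplings satisfy $|\operatorname{Im}\Phi|<L_n/2$?
\end{question}

We show in theorem \ref{main} and corollary \ref{idb} that it cannot, and that (\ref{model}) is the only wormhole at the threshold. We do not address the conjecture of \cite{MMM} about the quantum theory. What we prove is that its classical threshold is the correct one among all real metrics.

The closest mathematical results are those of \cite{WY,CG}, the proof of connectedness by Wang \cite{Wa} using the Bochner formula and Lee's spectral estimate \cite{Lee}, and its extension to harmonic maps by Leung and Wan \cite{LeW}. They all require $\Ric\geq-ng$, which fails here. We are not aware of an earlier lower bound for the imaginary distance of a general anti-de Sitter wormhole.

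Our proof constructs a vector field with non-negative divergence whose flux at infinity is at most a negative multiple of the total scalar curvature of the boundary. Vector fields built from harmonic functions and the refined Kato inequality are familiar from the monotonicity formulas of Colding and Minicozzi \cite{CM} and of Agostiniani and Mazzieri \cite{AM}. Absorbing negative Ricci curvature with a positive supersolution is the method of Li and Wang \cite{LW}, and the use of $\cos|\theta|$ for a map $\theta$ into a small ball is classical for harmonic maps \cite{Ch}. The new ingredients are a matrix-valued weight, which treats all the fields at once without losing the sharp constant, and an auxiliary field, which allows every boundary to contribute to the flux.

\section{Statement of the results}\label{results}

Throughout, $n\geq2$ and $M$ is the interior of a compact connected $(n+1)$-manifold with boundary components $\Sigma_1,\dots,\Sigma_m$. A smooth metric $g$ on $M$ is called \emph{asymptotically locally AdS} if each $\Sigma_j$ has a collar $(0,x_0]\times\Sigma_j$ on which
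\begin{equation}\label{FG}
g=\frac{dx^2+h_x}{x^2},\qquad h_x=h+x^2h_2+\cO(x^{2+\delta}),\qquad \tr_hh_2=-\frac{R_h}{2(n-1)},
\end{equation}
for some $0<\delta\leq1$. Here $h$ and $h_2$ are smooth tensors on $\Sigma_j$, with $h$ a metric. The symbol $\cO(x^s)$ denotes a quantity which is $O(x^s)$ together with all its derivatives by $x\partial_x$ and by vector fields on $\Sigma_j$. The first two conditions in (\ref{FG}) give
\[
R_g=-n(n+1)+x^2\big(R_h+2(n-1)\tr_hh_2\big)+o(x^2),
\]
so the third says that
\begin{equation}\label{scal}
R_g=-n(n+1)+o(x^2).
\end{equation}

It is convenient to rescale the imaginary part of the fields by setting $\theta=\frac{\pi}{L_n}\operatorname{Im}\Phi$. When $g$ is real, the real part of (\ref{einstein}) implies
\begin{equation}\label{hyp}
\Ric\geq-ng-\frac{n-1}{n}\sum_a d\theta^a\otimes d\theta^a,\qquad \Delta\theta^a=0 .
\end{equation}
This is all that we will use of the field equations.

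\begin{theorem}\label{main}
Let $(M,g)$ be asymptotically locally AdS, with $m\geq2$ boundary components. Let $\theta:M\to\RR^q$ satisfy (\ref{hyp}) and tend to a constant $p_j$ at each $\Sigma_j$. Suppose that $p_1,\dots,p_m$ lie in a closed ball of radius $\pi/2$. Then:

\smallskip
\noindent (1) There are metrics $\hat h_j$ in the conformal classes of the $\Sigma_j$ such that
\[
\sum_{j=1}^m\int_{\Sigma_j}R_{\hat h_j}\,dV_{\hat h_j}\leq0 .
\]

\noindent (2) If every $\Sigma_j$ has non-negative Yamabe invariant, then $m=2$ and $|p_1-p_2|=\pi$. Moreover $M=\RR\times\Sigma$ and
\[
g=dt^2+\cosh^{2/n}(nt)\,h,\qquad \theta=p+\arcsin(\tanh nt)\,e,
\]
where $(\Sigma,h)$ is closed and Ricci-flat, $p\in\RR^q$, and $e$ is a unit vector.
\end{theorem}

Undoing the rescaling gives the answer to question \ref{question}.

\begin{coro}\label{idb}
Let $(M,g,\Phi)$ solve (\ref{einstein}), with $g$ real and asymptotically locally AdS. Suppose that there are at least two boundary components, that each has non-negative Yamabe invariant, and that $\Phi$ tends to a constant $\Phi_j\in\mathbb C^q$ at $\Sigma_j$. Then every ball containing all the $\operatorname{Im}\Phi_j$ has radius at least $L_n/2$. In particular
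\[
\max_j|\operatorname{Im}\Phi_j|\geq \frac{L_n}{2},\qquad\text{and}\qquad |\operatorname{Im}(\Phi_1-\Phi_2)|\geq L_n\ \text{ if } m=2 .
\]
Equality in any of these bounds forces $g$ to be the metric in (\ref{model}).
\end{coro}

In string theory an axion is usually accompanied by a dilaton. For $N$ real pairs $(\varphi_a,\chi_a)$ with couplings $b_a\neq0$, the Euclidean equations are
\begin{equation}\label{axdil}
\begin{gathered}
\Ric=-ng+\frac12\sum_{a=1}^N\big(d\varphi_a\otimes d\varphi_a-e^{b_a\varphi_a}d\chi_a\otimes d\chi_a\big),\\
\Delta\varphi_a=-\frac{b_a}{2}e^{b_a\varphi_a}|\nabla\chi_a|^2,\qquad \dv\big(e^{b_a\varphi_a}\nabla\chi_a\big)=0 .
\end{gathered}
\end{equation}
For these we prove that the geodesic length test is necessary as well as sufficient.

\begin{theorem}\label{criterion}
The system (\ref{axdil}) has an asymptotically locally AdS solution with two boundary components, both of non-negative Yamabe invariant, and with fields tending to finite constants at each, if and only if
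\begin{equation}\label{aop}
\sum_{a=1}^N\frac{1}{b_a^2}>\frac{n-1}{2n}.
\end{equation}
\end{theorem}

Sufficiency comes from the known construction \cite{GuS,AOP}; the new statement is necessity. For the axio-dilaton of type IIB supergravity on $AdS_5\times S^5$ one has $N=1$, $b_1=2$ and $n=4$, so (\ref{aop}) fails. Thus this five-dimensional sector has no such wormhole, whatever the topology.

\subsection{Discussion of the hypotheses}

The expansion (\ref{FG}) is the beginning of the Fefferman--Graham expansion \cite{FG}. It is the standard boundary condition when the matter terms decay faster than $x^2$. For massless fields with constant limits they decay like $x^{2n}$, by lemma \ref{asym}. We do not require $x^2g$ to be smooth up to the boundary, so the usual logarithmic terms of higher order are allowed.

The sign of the Yamabe invariant is the stability condition of \cite{WY}. It cannot be dropped, since there are wormholes with hyperbolic boundaries and no matter at all (section \ref{examples}). We impose it on every boundary, whereas for pure gravity one boundary suffices. We do not know whether one suffices here.

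The limits of the fields must be constant because position-dependent sources can support wormholes even when they are real \cite{MM,MS}.

Since (\ref{hyp}) is an inequality, one may add any matter which contributes non-negatively to $\Ric+ng$ and respects (\ref{FG}). Examples are real scalars with a non-negative potential, and real sigma models. No assumption is made on orientability, spin structures, or critical points of $\theta$.

Finally, we do not treat complex metrics, and for the curved moduli spaces in (\ref{axdil}) we treat only two boundaries.

\section{Proof of theorem \ref{main}}\label{proof}

We write
\[
\al=\frac2n\in(0,1],\qquad k=2+\al=\frac{2(n+1)}{n}.
\]
The letter $C$ denotes constants which do not depend on the point of $M$.

\subsection{An auxiliary field}\label{lift}
Translate $\theta$ so that the ball is centered at the origin. If all the $p_j$ coincide, translate them to the origin. By lemma \ref{asym} there is a harmonic function $\psi$ with limit $(\pi^2/4-|p_1|^2)^{1/2}$ at $\Sigma_1$ and limit $-(\pi^2/4-|p_j|^2)^{1/2}$ at $\Sigma_j$ for $j\geq2$.

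The map $(\theta,\psi)$ again satisfies (\ref{hyp}). Its boundary values have norm $\pi/2$ and are not all equal. We rename it $\theta$ until the last paragraph of the proof. Since $\Delta|\theta|^2=2|d\theta|^2$, the strong maximum principle gives
\[
|\theta|<\frac\pi2\ \text{ on } M,\qquad |p_j|=\frac\pi2\ \text{ for all } j .
\]

\subsection{The weight}
For $0\leq r<\pi/2$ let
\begin{equation}\label{J}
J(r)=\cos^{-\al}r\int_0^r\cos^\al s\,ds,\qquad\text{so that}\qquad J'=1+\al\tan r\,J .
\end{equation}
Differentiating gives
\begin{equation}\label{Jode}
J''-\al\tan r\,J'=\al\sec^2r\,J,\qquad J'''=k\tan r\,J''+2\al J' .
\end{equation}
On the ball $|z|<\pi/2$ of the target define
\[
\cB(z)=\int_0^{|z|}J(r)\,dr,\qquad U(z)=\cos|z| .
\]
Both functions are smooth, because $J$ is odd and analytic. The Hessian of $\cB$ has eigenvalues $J'$ and $J/r$, so it is positive definite. Subscripts on $\cB$ and $U$ denote derivatives in the target. The following inequality is proved in section \ref{weight}.

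\begin{prop}\label{key}
At every point of the ball, and for all vectors $\xi,\eta$,
\[
K(\xi,\eta):=\cB_{\xi\xi\eta\eta}+k\frac{U_\eta}{U}\cB_{\xi\xi\eta}+\Big(k\frac{U_{\eta\eta}}{U}+(2-\al)|\eta|^2\Big)\cB_{\xi\xi}\leq0 .
\]
\end{prop}

\subsection{A vector field with non-negative divergence}
We regard $\cB$, $U$ and their derivatives as functions on $M$ by composing with $\theta$, and we set $A=\nabla\log U$. For a harmonic function $f$ put $W=|\nabla f|^2$ and
\[
\cM(f)=\Delta W-k\langle A,\nabla W\rangle+\big(k|A|^2+2n+(2-\al)|d\theta|^2\big)W .
\]
Where $\nabla f=0$ this equals $2|\nabla^2f|^2$. Elsewhere, the Bochner formula and completing the square give
\begin{equation}\label{three}
\begin{split}
\cM(f)={}&\Big(2|\nabla^2f|^2-k\big|\nabla|\nabla f|\big|^2\Big)+k\,\Big|\nabla|\nabla f|-|\nabla f|A\Big|^2\\
&+2\Big(\Ric(\nabla f,\nabla f)+\big(n+\tfrac{n-1}{n}|d\theta|^2\big)|\nabla f|^2\Big).
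\end{split}
\end{equation}
The first term is non-negative by the refined Kato inequality (\ref{kato}), and the third by (\ref{hyp}). Thus $\cM(f)\geq0$.

Let $w^{ab}=\langle\nabla\theta^a,\nabla\theta^b\rangle$, and let $\cM^{ab}$ be the expression obtained from $\cM(f)$ on replacing $W$ by $w^{ab}$. Taking $f$ to be a constant linear combination of the $\theta^a$ shows that the matrix $\cM^{ab}$ is positive semi-definite. Summing over repeated indices, define
\begin{equation}\label{X}
X=\cB_{ab}\nabla w^{ab}-w^{ab}\nabla\cB_{ab}-k\,\cB_{ab}w^{ab}A+2n\nabla\cB .
\end{equation}
Since $\Delta\cB=\cB_{ab}w^{ab}$ and $\dv A+|A|^2=\Delta U/U$, we have
\[
\dv X=\cB_{ab}\cM^{ab}-w^{ab}\Big[\Delta\cB_{ab}+k\langle A,\nabla\cB_{ab}\rangle+\Big(k\frac{\Delta U}{U}+(2-\al)|d\theta|^2\Big)\cB_{ab}\Big].
\]
Let $\xi_i=d\theta(e_i)$ for an orthonormal frame $e_i$. Because $\theta$ is harmonic, $\Delta(F\circ\theta)=\sum_lF_{\xi_l\xi_l}$ for every function $F$ on the target. Therefore
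\begin{equation}\label{div}
\dv X=\cB_{ab}\cM^{ab}-\sum_{i,l}K(\xi_i,\xi_l)\ \geq\ \cB_{ab}\cM^{ab}\ \geq\ 0 .
\end{equation}

\subsection{The flux at infinity}
Fix a boundary component $\Sigma_j$, put $e=p_j/|p_j|$, and write
\[
\theta=\Big(\frac\pi2-u\Big)e+y,\qquad y\perp e .
\]
The function $u$ and the components of $y$ are harmonic and tend to zero at $\Sigma_j$, and $u>0$. By lemma \ref{asym},
\[
u=x^n\big(u_0+x^2u_2+\cO(x^{2+\delta})\big),\qquad u_0>0,\qquad y=\cO(x^n).
\]
In particular $|y|\leq Cu$, and the first two covariant derivatives of $u$ and $y$ are $O(u)$. Define
\[
\hat h_j=u_0^{2/n}h,\qquad J_0=\int_0^{\pi/2}\cos^\al s\,ds .
\]
Let $\nu=-x\partial_x$ be the outward unit normal to the level sets of $x$. We claim that
\begin{equation}\label{flux}
\limsup_{\ve\to0}\int_{\{x=\ve\}}\langle X,\nu\rangle\leq-\frac{2nJ_0}{n-1}\int_{\Sigma_j}R_{\hat h_j}\,dV_{\hat h_j}.
\end{equation}

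\smallskip
\noindent\emph{The main term.}
Use $(u,y)$ as coordinates in the target. Let $X^0$ be given by (\ref{X}) with $\cB$ and $U$ replaced by $\cB^0(u,y)=\cB(u,0)$ and $U^0=\sin u$. Set
\[
P=\frac{|\nabla u|^2}{n^2\sin^2u}.
\]
Substituting $|\nabla u|^2=n^2P\sin^2u$ and using the first identity in (\ref{Jode}), we find
\begin{equation}\label{X0}
X^0=n^2J'\sin^2u\,\nabla P+2nJ\,(P-1)\nabla u ,
\end{equation}
where $J$ and $J'$ are evaluated at $\pi/2-u$. As $u\to0$ we have $J\sim J_0u^{-\al}$ and $J'\sim\al J_0u^{-1-\al}$.

The expansion of $u$, together with (\ref{u2}), gives $P=1+x^2P_2+\cO(x^{2+\delta})$, where
\[
P_2=\frac{4u_2}{nu_0}+\frac{|\nabla u_0|_h^2}{n^2u_0^2}
=\frac{R_h}{(n-1)(n+2)}-\frac{2\Delta_hu_0}{n(n+2)u_0}+\frac{|\nabla u_0|_h^2}{n^2u_0^2}.
\]
It follows that
\[
\langle X^0,\nu\rangle=-2n(n+2)J_0\,u^{1-\al}x^2\big(P_2+o(1)\big).
\]
The area element of $\{x=\ve\}$ is $\ve^{-n}(1+o(1))\,dV_h$, and $u^{1-\al}x^2\sim u_0^{1-\al}x^n$. So the flux of $X^0$ converges to $-2n(n+2)J_0\int u_0^{1-\al}P_2\,dV_h$. An integration by parts and (\ref{total}) give
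\begin{align*}
(n-1)(n+2)\int_{\Sigma_j}u_0^{1-\al}P_2\,dV_h
&=\int_{\Sigma_j}u_0^{1-\al}\Big(R_h+\frac{(n-1)(n-2)}{n^2}\frac{|\nabla u_0|_h^2}{u_0^2}\Big)dV_h\\
&=\int_{\Sigma_j}R_{\hat h_j}\,dV_{\hat h_j}.
\end{align*}
Hence the flux of $X^0$ tends to the right hand side of (\ref{flux}).

\smallskip
\noindent\emph{The remainder when $n\geq3$.}
With $r_\lambda=\big((\pi/2-u)^2+\lambda|y|^2\big)^{1/2}$, one has
\begin{equation}\label{diff}
\cB-\cB^0=\frac{|y|^2}{2}\int_0^1\frac{J(r_\lambda)}{r_\lambda}\,d\lambda,\qquad
\log\frac{U}{U^0}=-\frac{|y|^2}{2}\int_0^1\frac{\tan r_\lambda}{r_\lambda}\,d\lambda .
\end{equation}
In the cone $|y|\leq Cu$ we have $\pi/2-r_\lambda=u+O(u^2)$. By (\ref{J}), the $i$-th derivative of $J$ is $O\big((\pi/2-r)^{-\al-i}\big)$. So the $i$-th target derivatives of the two functions in (\ref{diff}) are $O(u^{2-\al-i})$ and $O(u^{1-i})$, respectively.

Also, $w^{ab}$ and $\nabla w^{ab}$ are $O(u^2)$, while $A=O(1)$ and $\cB_{ab}w^{ab}=O(u^{1-\al})$. Comparing (\ref{X}) term by term gives $|X-X^0|=O(u^{2-\al})$. The flux of $X-X^0$ is therefore $O(\ve^{n-2})$, which proves (\ref{flux}) for $n\geq3$.

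\smallskip
\noindent\emph{The remainder when $n=2$.}
Now $k=3$, $J=\tan r$ and $\cB=-\log U$. By (\ref{diff}),
\[
\cB-\cB^0=G+G_1,\qquad G=\frac{|y|^2}{\pi u},
\]
where the $i$-th target derivatives of $G_1$ are $O(u^{2-i})$ in the cone. Write $\zeta=(u,y)$ and $\partial=x\partial_x$. Lemma \ref{asym} gives
\[
\partial\zeta=2\zeta+O(x^4),\qquad w=4\,\zeta\otimes\zeta+O(x^6),\qquad \partial w=16\,\zeta\otimes\zeta+O(x^6).
\]
Since $G$ is homogeneous of degree one, $G_\zeta=G$ and $G_{\zeta\zeta}=G_{\zeta\zeta\zeta}=0$. Thus the first two terms of (\ref{X}) contribute $O(x^4)$ to $\langle X-X^0,\nu\rangle$. Furthermore
\[
\cB_{ab}w^{ab}=\cB^0_{ab}w^{ab}+O(x^4)=4+O(x^2).
\]
As $A=-\nabla\cB$, the last two terms of (\ref{X}) give
\[
\langle X-X^0,\nu\rangle=-(3\cdot4+4)\,\partial G+O(x^4)=-32\,G+O(x^4).
\]
The area of $\{x=\ve\}$ is $O(\ve^{-2})$ and $G\geq0$, so (\ref{flux}) holds in this case too.

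\subsection{Conclusion}
\noindent\emph{Proof of theorem \ref{main}-(1)}:
Integrate (\ref{div}) over the complement of the regions $\{x<\ve\}$ and let $\ve\to0$. By (\ref{flux}),
\begin{equation}\label{sum}
0\leq\int_M\cB_{ab}\cM^{ab}\,dV_g\leq-\frac{2nJ_0}{n-1}\sum_{j=1}^m\int_{\Sigma_j}R_{\hat h_j}\,dV_{\hat h_j}.
\end{equation}
This is the required inequality.

\medskip
\noindent\emph{Proof of theorem \ref{main}-(2)}:
Each integral on the right of (\ref{sum}) is now non-negative. Since $\cB_{ab}$ is positive definite, $\cM^{ab}\equiv0$. So all three terms in (\ref{three}) vanish for every linear combination $f$ of the $\theta^a$.

The vanishing of the second term says that $|\nabla f|/U$ is locally constant where it is not zero. As $M$ is connected, it is constant. By polarization, $w^{ab}/U^2$ is a constant matrix.

For a non-constant $f$, the vanishing of the third term and (\ref{hyp}) give $|d\theta(\nabla f)|\geq|d\theta|\,|\nabla f|$. Hence $d\theta$ has rank one, and so has the constant matrix $w^{ab}/U^2$. It follows that $\theta$ takes values in a line:
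\[
\theta=\theta_*+s\,e,\qquad |e|=1,\qquad \theta_*\perp e .
\]
The function $s$ has no critical points, and its boundary values are $\pm\ell$ for some $0<\ell\leq\pi/2$. With $\mathbf n=\nabla s/|\nabla s|$, the vanishing of the third term reads
\begin{equation}\label{ricnn}
\Ric(\mathbf n,\mathbf n)=-n-\frac{n-1}{n}|\nabla s|^2 .
\end{equation}

The scalar function $\frac{\pi}{2\ell}s$ also satisfies (\ref{hyp}), and its boundary values are $\pm\pi/2$. The same argument therefore gives (\ref{ricnn}) with $\frac{\pi}{2\ell}s$ in place of $s$. Consequently $\ell=\pi/2$ and $\theta_*=0$.

Now $|\nabla s|/\cos s$ is constant, and it equals $n$ because $P\to1$ at infinity. Define $t$ by $\sin s=\tanh nt$. Then $|\nabla t|=1$, and $\Delta s=0$ gives $\Delta t=n\tanh nt$. The function $t$ is proper, so its gradient flow identifies $M$ with $\RR\times\Sigma$, where $\Sigma$ is closed and connected. In particular $m=2$. Equality in (\ref{kato}) says that the level sets of $t$ are umbilic. Therefore
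\[
g=dt^2+\cosh^{2/n}(nt)\,h
\]
for some metric $h$ on $\Sigma$.

On vectors tangent to $\Sigma$ this metric satisfies $\Ric=\Ric_h-ng$, so (\ref{hyp}) gives $\Ric_h\geq0$. Its scalar curvature is
\[
R_g=-n(n+1)-n(n-1)\cosh^{-2}(nt)+R_h\cosh^{-2/n}(nt).
\]
Since $1/\cosh nt=\cos s$ is comparable to $x^n$, condition (\ref{scal}) forces $R_h=0$. Hence $h$ is Ricci-flat.

It remains to remove the auxiliary field $\psi$. The original map satisfies (\ref{hyp}) by itself, and comparison with (\ref{ricnn}) shows that $d\psi(\mathbf n)=0$. As $\psi$ is a constant multiple of $s$, it vanishes. This completes the proof.\hfill$\qed$

\subsection{Remarks}
The function $J$ is chosen so that nothing is lost on the solution (\ref{model}). There $P\equiv1$, so $X$ vanishes by (\ref{X0}), and the second equation in (\ref{Jode}) says that $K=0$ for radial $\xi$ and $\eta$.

The weight is singular on the sphere $|z|=\pi/2$, and it is this singularity which detects the curvature of a boundary. This is why the auxiliary field is used to move every $p_j$ onto that sphere. Even for a single scalar, a third boundary with an intermediate coupling leads in this way to a vector-valued problem.

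\section{The inequality for the weight}\label{weight}

In this section we prove proposition \ref{key}. By continuity we may assume that $r=|z|>0$. Put
\[
S=\frac Jr,\qquad T=\frac{\tan r}{r},\qquad v=r\tan r,\qquad \rho=\frac{1}{r^2}-\frac{\cot r}{r}=\frac13+\epsilon .
\]
Then
\[
T=1+\rho v,\qquad \frac1T=1-\rho r^2,\qquad v=Tr^2,\qquad rv'=v+r^2+v^2 .
\]
We have $\rho=\sum_{i\geq0}a_ir^{2i}$, where $a_i=2\pi^{-2i-2}\sum_{l\geq1}l^{-2i-2}$. In particular $a_0=\frac13$, $a_1=\frac1{45}$ and $0<a_{i+1}\leq a_i/9$. Since $r^2<5/2$, it follows that
\begin{equation}\label{eps}
\frac{r^2}{45}\leq\epsilon\leq\frac{r^2}{45-5r^2}\leq\frac{r^2}{30}<\frac1{12}.
\end{equation}

\begin{lemma}\label{mu}
Define $\mu$ by $1/S=1-\al r^2\mu$, and let $c=(3-2\al)/45$. Then
\[
\frac13\leq\mu\leq\frac13+cv\leq T-\frac13 .
\]
\end{lemma}

\begin{proof}
The last inequality holds because $cv\leq\rho v=T-1$. The function $\mu$ is smooth at $r=0$. By (\ref{J}),
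\begin{equation}\label{Sprime}
S'=\al rS\,(T-\mu),
\end{equation}
and hence $E[\mu]=0$, where
\[
E[f]=rf'+3f-T+\al r^2f(T-f).
\]
If $f$ is smooth at $0$, then the function
\[
r^3(f-\mu)\exp\int_0^r\al s\,(T-f-\mu)\,ds
\]
vanishes at $0$, and its derivative has the sign of $E[f]$. So it is enough to check that $E[\frac13]\leq0\leq E[\frac13+cv]$.

First,
\[
E\big[\tfrac13\big]=-\rho v+\frac\al9(3v-r^2)\leq0 .
\]
Next let $f=\frac13+cv$. Since $\frac13\leq f\leq T-\frac13$, we have $f(T-f)\geq\frac13(T-\frac13)$. Using $r^2/v=1-\rho r^2$, we get
\begin{align*}
E[f]&\geq c\,(4v+r^2+v^2)-\rho v+\frac\al9(3v-r^2)\\
&=\frac{v}{45}\Big[(3-2\al)v+(7\al-3)\rho r^2-45\epsilon\Big].
\end{align*}
By $v\geq r^2$ and (\ref{eps}), the bracket is at least $r^2\big[3-3\rho+\al(7\rho-2)-\frac32\big]$. This is positive because $\frac13\leq\rho\leq\frac5{12}$.
\end{proof}

\noindent\emph{Proof of proposition \ref{key}}:
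Let $a$ and $b$ be the radial components of $\xi$ and $\eta$, and let $\xi'$ and $\eta'$ be their components orthogonal to $z$. The derivatives of the radial functions $\cB$ and $U$ are
\begin{align*}
\cB_{\xi\xi}&=J'a^2+S|\xi'|^2,\\
\cB_{\xi\xi\eta}&=J''a^2b+S'\big(b|\xi'|^2+2a\,\xi'\cdot\eta'\big),\\
\cB_{\xi\xi\eta\eta}&=J'''a^2b^2+S''\big(b^2|\xi'|^2+a^2|\eta'|^2+4ab\,\xi'\cdot\eta'\big)\\
&\qquad+\frac{S'}{r}\big(|\xi'|^2|\eta'|^2+2(\xi'\cdot\eta')^2\big),\\
U_\eta/U&=-b\tan r,\qquad U_{\eta\eta}/U=-b^2-T|\eta'|^2 .
\end{align*}
The coefficient of $a^2b^2$ in $K$ vanishes by (\ref{Jode}). What remains is
\begin{equation}\label{K}
K=-\al S\Big[C_1b^2|\xi'|^2+C_2a^2|\eta'|^2-2C_3\,ab\,\xi'\cdot\eta'\Big]+K',
\end{equation}
where
\begin{align*}
\al S\,C_1&=2\al S+k\tan r\,S'-S'',\\
\al S\,C_2&=\big(2\al+k(T-1)\big)J'-S'',\\
\al S\,C_3&=2S''-k\tan r\,S',\\
K'&=\frac{S'}{r}\big(|\xi'|^2|\eta'|^2+2(\xi'\cdot\eta')^2\big)-\big(2\al+k(T-1)\big)S\,|\xi'|^2|\eta'|^2 .
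\end{align*}
By (\ref{Sprime}) and lemma \ref{mu} we have $S'\geq0$. Since $k=(n+1)\al$,
\[
K'\leq\al S\big[1-3\mu-(n-2)(T-1)\big]|\xi'|^2|\eta'|^2\leq0 .
\]
It therefore suffices to show that $C_1,C_2\geq0$ and $C_1C_2\geq C_3^2$.

Differentiating $(rS)'=1+\al vS$ and using (\ref{Sprime}), we find
\[
\frac{S''}{\al S}=1+T+Tv+(\al v-2)(T-\mu),\qquad \frac{J'}{S}=1+\al r^2(T-\mu).
\]
These give
\begin{align}
C_1+C_3&=3+T+Tv+(\al v-2)(T-\mu),\label{plus}\\
C_1-C_3&=3T-1+(1-\al)Tv-6\mu-(4-\al)v\mu,\label{minus}\\
C_2-C_1&=(n+1)(T-1)-(2-\al)r^2(T-\mu).\label{C21}
\end{align}

\smallskip
\noindent\emph{The case $n\geq3$.}
We show that $C_2\geq C_1\geq|C_3|$. Since $0\leq T-\mu\leq T$, equation (\ref{plus}) gives
\[
C_1+C_3\geq3-T+Tv=2+(T-\rho)v>0 .
\]
Equation (\ref{C21}) gives
\[
C_2-C_1\geq\Big(\frac{n+1}{3}-2+\frac2n\Big)v=\frac{(n-2)(n-3)}{3n}\,v\geq0 .
\]
In (\ref{minus}) we insert $T=1+(\frac13+\epsilon)v$ and $\mu\leq\frac13+cv$. As $\al\leq\frac23$,
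\begin{align*}
\frac{C_1-C_3}{v}&\geq3\epsilon+\frac{4-6\al}{15}+(1-\al)\epsilon v+\frac{3-4\al-2\al^2}{45}\,v\\
&\geq3\epsilon+\frac{\epsilon v}{3}-\frac{v}{81}\ \geq\ \frac{r^2}{405}\,(27+3v-5T).
\end{align*}
The last step uses $\epsilon\geq r^2/45$ and $v=Tr^2$. The final expression is positive, because $5T=5+5\rho v\leq5+3v$.

\smallskip
\noindent\emph{The case $n=2$.}
Here $S=T$ and $\mu=\rho$. Equations (\ref{plus})--(\ref{C21}) become
\[
C_3=(T-\rho)v+4\rho,\qquad C_1=C_3-6\epsilon,\qquad C_2-C_1=3\epsilon v+\rho r^2 .
\]
By (\ref{eps}),
\[
C_2-C_1\geq3\epsilon r^2+\tfrac13\epsilon\,(45-5r^2)\geq15\epsilon,\qquad C_3\geq\tfrac43+4\epsilon>18\epsilon .
\]
Hence $C_1$ and $C_2$ are positive, and
\[
C_1C_2-C_3^2\geq(C_3-6\epsilon)(C_3+9\epsilon)-C_3^2=3\epsilon\,(C_3-18\epsilon)\geq0 .
\]
This finishes the proof.\hfill$\qed$

\section{Axions coupled to dilatons}\label{dilatons}

The idea is to show that, with two boundaries, each pair of fields moves along a geodesic of its moduli space, so that theorem \ref{main} applies.

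\medskip
\noindent\emph{Proof of theorem \ref{criterion}}:
Consider one pair and drop the index $a$. Put
\[
z=\frac{2}{|b|}e^{-b\varphi/2},\qquad Z=(Z_0,Z_1,Z_2)=\frac1z\,(1,\chi,\chi^2-z^2),
\]
and let $Q(Z)=Z_1^2-Z_0Z_2$. The map $(\varphi,\chi)\mapsto Z$ identifies the moduli space with the set $\{Q=1,\ Z_0>0\}$, and
\[
\frac12\big(d\varphi^2-e^{b\varphi}d\chi^2\big)=-\frac{2}{b^2}\,Q(dZ,dZ).
\]
The equations for $\varphi$ and $\chi$ say that $Z$ is a harmonic map into this quadric. That is, $\Delta Z=\lambda Z$ for some function $\lambda$.

Suppose we are given a solution as in the statement. Choose a non-zero linear form $l$ on $\RR^3$ which vanishes at the two boundary values of $Z$. The function $l(Z)/Z_0$ tends to zero at infinity and satisfies
\[
\dv\big(Z_0^2\,\nabla(l(Z)/Z_0)\big)=0 .
\]
By the maximum principle it vanishes, so $Z$ takes values in the plane $\Pi=\ker l$.

Suppose first that $Q$ is not positive definite on $\Pi$. The derivatives of $Z$ lie in $\Pi$ and are $Q$-orthogonal to $Z$, and $Q(Z)=1$. Hence $Q(dZ,dZ)\leq0$, and the pair contributes non-negatively to $\Ric$. In this case we set $f=0$.

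Otherwise $\Pi\cap\{Q=1\}$ is a circle, and $Z_0>0$ cuts out an open half of it. Thus
\begin{equation}\label{circle}
Z=E_1\cos f+E_2\sin f
\end{equation}
for a $Q$-orthonormal basis $E_1,E_2$ of $\Pi$, with $|f|<\pi/2$ on $M$ and at both boundaries. The component of $\Delta Z=\lambda Z$ tangent to the circle gives $\Delta f=0$. The pair contributes $-2b^{-2}\,df\otimes df$ to $\Ric$.

Restoring the index, the functions
\[
\theta^a=\sqrt{\frac{2n}{n-1}}\;\frac{f_a}{|b_a|}
\]
satisfy (\ref{hyp}). If (\ref{aop}) fails, both boundary values of $\theta$ have norm strictly less than $\pi/2$. This contradicts theorem \ref{main}-(2).

Conversely, suppose that (\ref{aop}) holds. Choose $0<\gamma<1$ such that $\gamma^2\sum_ab_a^{-2}=\frac{n-1}{2n}$. Take the metric in (\ref{model}), with $\Sigma$ a flat torus. Define each pair by (\ref{circle}), with $E_1=(1,0,-1)$, $E_2=(0,1,0)$ and $f=\gamma\arcsin(\tanh nt)$. This solves (\ref{axdil}), and the fields have finite limits.\hfill$\qed$

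\section{The case of zero cosmological constant}\label{flat}

The threshold found in \cite{AOP,MMM} for asymptotically flat wormholes is the larger distance $\pi\sqrt{2n/(n-1)}$. In that setting the curvature of the boundary plays no role, and the bound follows from the standard argument of \cite{LW}. We record it for comparison and claim no novelty for it.

\begin{prop}
Let $(M,g)$ be any complete, connected, non-compact $(n+1)$-manifold. Let $\tau:M\to\RR^q$ be harmonic, with
\[
\Ric\geq-\tfrac12\sum_ad\tau^a\otimes d\tau^a,\qquad |d\tau|\to0\ \text{ at infinity}.
\]
If $\sup|\tau|<\frac\pi2\sqrt{2n/(n-1)}$, then $\tau$ is constant.
\end{prop}

\begin{proof}
Let $\beta=(n-1)/n$, $f=|\nabla\tau^a|^\beta$ and $V=\cos\big(\sqrt{\beta/2}\,|\tau|\big)$. Then $\inf V>0$ and $\Delta V\leq-\frac\beta2|d\tau|^2V$. The Bochner formula and (\ref{kato}) give $\Delta f\geq-\frac\beta2|d\tau|^2f$ where $f>0$. Hence $\dv\big(V^2\nabla(f/V)\big)\geq0$ there. Since $f/V\to0$ at infinity, the maximum principle gives $f\equiv0$.
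\end{proof}

Thus $\Ric\geq0$, and the Cheeger--Gromoll splitting theorem excludes a second asymptotically flat end. With a negative cosmological constant, the inequality for $f$ acquires an extra term $-(n-1)f$, and this argument breaks down. In section \ref{proof} the corresponding term is converted into a flux by the last summand of (\ref{X}).

\section{Examples}\label{examples}

Let $(\Sigma,h)$ be closed, with $\Ric_h=\kappa(n-1)h$. The homogeneous wormholes of \cite{GuS} are
\[
g=dt^2+a(t)^2h,\qquad \dot a^2=\kappa+a^2-c^2a^{2-2n},\qquad \dot\theta=nc\,a^{-n}.
\]
They satisfy (\ref{hyp}) with equality. For $c>0$, the substitution $F=c\,a^{-n}$ gives
\[
|p_1-p_2|=2\int_0^{F_0}\frac{dF}{\sqrt{1-F^2+\kappa\,(F/c)^{2/n}}},
\]
where $F_0$ is the positive zero of the radicand.

For $\kappa=0$ the integral equals $\pi$, and we recover (\ref{model}). For $\kappa=1$ it tends to $\pi$ as $c\to\infty$; compare \cite[eq.~(2.16)]{MMM}. So the constant in theorem \ref{main} cannot be improved even when both boundaries are round spheres. In that class it is approached but not attained.

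For $\kappa=-1$ and $c=0$ one obtains $g=dt^2+\cosh^2t\;h$ with constant $\theta$, the hyperbolic wormhole discussed in \cite{MM}. Here the imaginary distance is zero and both boundaries have negative Yamabe invariant, in agreement with theorem \ref{main}-(1).

\appendix
\section{Conventions and auxiliary results}

\subsection{Conventions and standard formulae}
We use $\Delta=\dv\nabla$ and $|d\theta|^2=\sum_a|\nabla\theta^a|^2$.

A closed conformal manifold has \emph{non-negative Yamabe invariant} when $\int R_{\hat h}\,dV_{\hat h}\geq0$ for every metric $\hat h$ in the class. For surfaces this means that the Euler characteristic is non-negative. If $\hat h=e^{2\omega}h$ in dimension $n$, then
\begin{equation}\label{total}
\int R_{\hat h}\,dV_{\hat h}=\int e^{(n-2)\omega}\big(R_h+(n-1)(n-2)|\nabla\omega|_h^2\big)\,dV_h .
\end{equation}

For a harmonic function $f$ in dimension $n+1$, the Bochner formula is
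\[
\Delta|\nabla f|^2=2|\nabla^2f|^2+2\Ric(\nabla f,\nabla f).
\]
Where $\nabla f\neq0$, the refined Kato inequality is
\begin{equation}\label{kato}
|\nabla^2f|^2\geq\frac{n+1}{n}\,\big|\nabla|\nabla f|\big|^2 .
\end{equation}
It follows from the Cauchy--Schwarz inequality applied to the part of $\nabla^2f$ tangent to the level set. Equality forces that part to be a multiple of the metric.

\subsection{Harmonic functions near infinity}
Expansions of the following kind are standard; see \cite{Ma}. We include a proof under the assumptions (\ref{FG}).

\begin{lemma}\label{asym}
Let $(M,g)$ be asymptotically locally AdS. Any constants assigned to the boundary components are the limits of a harmonic function on $M$. If a harmonic function $u$ tends to zero at $\Sigma_j$, then near $\Sigma_j$
\[
u=x^n\big(u_0+x^2u_2+\cO(x^{2+\delta})\big),
\]
where $u_0$ is smooth and
\begin{equation}\label{u2}
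2(n+2)\,u_2=\frac{n}{2(n-1)}R_hu_0-\Delta_hu_0 .
\end{equation}
If $u>0$, then $u_0>0$.
\end{lemma}

\begin{proof}
With $\partial=x\partial_x$, we have
\[
\Delta=\partial^2-n\partial+\sigma\,\partial+x^2\Delta_{h_x},\qquad \sigma=x^2\tr_hh_2+\cO(x^{2+\delta}).
\]
Let $s=n-\frac12$. Near the boundary $\Delta x^s\leq-\frac14x^s$, so $x^s$ is a barrier. The first assertion follows by solving Dirichlet problems on an exhaustion of $M$.

By the same barrier, a function which tends to zero and whose Laplacian is $O(x^s)$ is itself $O(x^s)$. Let $Y$ stand for vector fields on $\Sigma_j$. Schauder estimates on balls of a fixed radius \cite{GT} extend the bound to all derivatives by $\partial$ and $xY$, provided the Laplacian obeys the corresponding bounds. This applies to $u$.

Suppose that these bounds hold for all $Y_1\cdots Y_iu$ with $i<l$. Then $Y_1\cdots Y_lu=O(x^{s-1})$, so it tends to zero. Its Laplacian is a sum of commutator terms. Each is an operator of order at most two in $\partial$ and $xY$, with $\cO(1)$ coefficients, applied to a function already controlled. So the bounds hold for $i=l$ as well, and by induction $u=\cO(x^s)$.

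The equation now reads $(\partial^2-n\partial)u=\cO(x^{s+2})$. Integrating in $x$ gives $u=x^nu_0+\cO(x^{s+2})$ with $u_0$ smooth. Substituting this back, we obtain
\[
(\partial^2-n\partial)u=-x^{n+2}\big(n\,u_0\tr_hh_2+\Delta_hu_0\big)+\cO(x^{n+2+\delta}).
\]
A second integration gives the expansion and (\ref{u2}).

Finally, $x^n+x^{n+1}$ is subharmonic near the boundary. If $u>0$, then $u$ dominates a positive multiple of this function, and so $u_0>0$.
\end{proof}

\end{document}
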